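\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\per}{per}

\title[Triangulations of a triangle times a simplex]
{A Short Proof of Santos's Theorem on\\
Triangulations of a Triangle Times a Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Santos proved that the triangulations of $\Delta^2\times\Delta^{k-1}$
form a connected flip graph of quadratic diameter, and he counted them,
both by a recursion and asymptotically. We give a short, elementary
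proof of these results. One lemma about flips yields the connectivity
together with the bijection to labeled lozenge tilings. Two matrix
inequalities replace the variational principle of Cohn, Kenyon and
Propp. They show that the number of triangulations is
$e^{\beta k^2/2+\Theta(k\log k)}$, with $\beta=0.32306\ldots$, which
sharpens the original error term $o(k^2)$.
\end{abstract}

\maketitle

\section*{Introduction}

If a triangulation of $\Delta^2\times\Delta^{k-1}$ is cut along the
triangle lying over the barycenter of $\Delta^{k-1}$, one sees a tiling
by $\binom k2$ lozenges and $k$ small triangles. This is an instance of
the \emph{Cayley Trick}~\cite{HRS}, and Santos built on it to obtain the
main theorem of~\cite{Santos}. We reprove that theorem in the following,
somewhat stronger, form. Let $t_k$ be the number of triangulations of
$\Delta^2\times\Delta^{k-1}$, and put
\[
\beta=\frac3\pi L\Big(\frac\pi3\Big),
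\qquad\text{where}\qquad
L(x)=-\int_0^x\log|2\sin t|\,dt .
\]

\begin{theoremintro}\label{thm:main}
For every $k\ge1$ the following hold.
\begin{enumerate}
\item (Theorem~\ref{thm:flips}) The flip graph of
$\Delta^2\times\Delta^{k-1}$ is connected, and its diameter lies between
$3\binom k2$ and $5\binom k2$.
\item (Theorem~\ref{thm:bounds}) We have
\[
k!\,e^{\beta\binom k2}\le t_k\le k^{2k}e^{\beta\binom{k+1}2}.
\]
Hence $\log t_k=\beta k^2/2+\Theta(k\log k)$ as $k\to\infty$.
\item (Theorem~\ref{thm:flips} and Proposition~\ref{prop:recursion}) We
have $t_k=k!\,l_k$, where $l_k$ is given by the
recursion~\eqref{eq:recursion}. Its values for $k\le16$ are those of
Table~\ref{table:numbers}.
\end{enumerate}
\end{theoremintro}

\begin{table}[htb]
\begin{tabular}{|rr|rr|}
\hline
$k$ & $l_k$ & $k$ & $l_k$\\
\hline
1 & 1 & 9 & 15952438877\\
2 & 3 & 10 & 1983341709785\\
3 & 18 & 11 & 355891356876534\\
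4 & 187 & 12 & 91655826195854811\\
5 & 3135 & 13 & 33726014269095727260\\
6 & 81462 & 14 & 17665249123640876125464\\
7 & 3198404 & 15 & 13130399067698641838496272\\
8 & 186498819 & 16 & 13813411778618644581617635925\\
\hline
\end{tabular}
\medskip
\caption{The numbers $l_k=t_k/k!$, as computed in~\cite{Santos}}
\label{table:numbers}
\end{table}

Theorem~1 of~\cite{Santos} prints the exponent in (2) as $\beta k^2$.
This is a misprint, and the abstract and Theorem~4.9 of that paper have
the correct $\beta k^2/2$. The table is, here as there, the output of a
finite computation. We prove the recursion and have evaluated it by hand
for $k\le5$. The other entries are Santos's machine evaluation of the
same recursion, which we have not repeated.

We keep from~\cite{Santos} the lozenge model, the trapezoid flips, the
way they are used to reach a standard tiling, and the recursion by rows.
The proof becomes simpler in two places.

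The first is the passage from tilings back to triangulations.
In~\cite{Santos} it uses the converse direction of the Cayley Trick and
a theory of Minkowski labelings of subdivisions. Flips are then
classified separately, through non-fine subdivisions. We reverse the
order. We check that one local move on tilings lifts to a flip, and that
this move connects all labeled tilings. As one tiling comes from a
triangulation, they all do.

The second is the asymptotic count. The argument in~\cite{Santos},
credited there to Propp, Cohn and Wilson, takes both bounds from the
variational principle of~\cite{CKP}. It also needs a decomposition into
blocks, since that principle concerns regions without holes. Our lower
bound is the Cauchy--Binet formula followed by the concavity of the
logarithm. Our upper bound is the operator norm of the matrices that
already occur in part~(3).

Other descriptions of these triangulations have appeared
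since~\cite{Santos}; see~\cite{AC,AD,GNP}. The words that we attach to
lattice points are the topes of~\cite{AD}. Liu~\cite{Liu} extended
connectivity to $\Delta^3\times\Delta^{k-1}$ by a much longer argument
which, like our Lemma~\ref{lemma:lift}, examines the simplices
containing one side of a circuit. Yao and Yudin~\cite{YY} studied
distances between unlabeled tilings under trapezoid flips. On the
enumerative side, Yan~\cite{Yan} recently found a product formula, with
the same constant $\beta$ per lozenge, for a different triangular region
that has no holes. We use none of these results. Besides linear algebra
and calculus we need only the standard facts recalled in
Section~\ref{sec:prelim}.

Section~\ref{sec:cayley} attaches a labeled tiling to each
triangulation. Section~\ref{sec:flips} proves the bijection and
part~(1), and Section~\ref{sec:count} proves parts (3) and~(2).

\section{The easy half of the Cayley Trick}\label{sec:cayley}

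\subsection{Triangulations and flips}\label{sec:prelim}
Write $[k]=\{1,\dots,k\}$ and $P=\Delta^2\times\Delta^{k-1}$. The
vertices of $P$ are indexed by the pairs $(a,i)\in[3]\times[k]$. A
triangulation of $P$ is a geometric simplicial complex on these vertices
with union $P$. We identify its faces with their vertex sets. Generic
heights $h$ on the vertices define a \emph{regular} triangulation, the
projection of the lower hull of the lifted points.

A \emph{circuit} is a minimal affinely dependent set $Z$ of vertices.
The signs of its dependence split it into $Z^+$ and $Z^-$. Suppose that
the sets $Z\setminus\{z\}$, $z\in Z^-$, are faces of a triangulation and
all have the same link. For each maximal face $\rho$ of that link,
replace the simplices
\[
\rho\cup (Z\setminus\{z\}),\ z\in Z^-,
\qquad\text{by}\qquad
\rho\cup (Z\setminus\{z\}),\ z\in Z^+ .
\]
The result is again a triangulation, said to differ from the first by a
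\emph{flip} (see~\cite[Section~4.4]{DRS}
or~\cite[Proposition~2.2]{Liu}). The faces that disappear are those
containing $Z^+$. Since our points are in convex position, $|Z^+|\ge2$.
So \emph{a flip removes at most one edge}.

\subsection{Lozenge tilings}
Let $\Delta^2=\conv(e_1,e_2,e_3)\subset\R^3$, drawn with $e_1$ on the
left, $e_2$ on the right and $e_3$ on top. Put $T_k=k\Delta^2$ and
\[
D_m=\{q\in\Z_{\ge0}^3: q_1+q_2+q_3=m\}.
\]
The lattice cuts $T_k$ into \emph{upward} triangles $p+\Delta^2$, for
$p\in D_{k-1}$, and \emph{downward} triangles
$q+\conv(e_1+e_2,e_1+e_3,e_2+e_3)$, for $q\in D_{k-2}$. We call them
simply $p$ and $q$. The neighbors of $q$ are $q+e_1$, $q+e_2$ and
$q+e_3$, and the union of $q$ with one of them is a \emph{lozenge}.

\begin{definition}
A \emph{tiling} is a dissection of $T_k$ into lozenges and upward
triangles. The latter are its \emph{holes}. Equivalently, a tiling is a
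map $\mu:D_{k-2}\to[3]$ for which $q\mapsto q+e_{\mu(q)}$ is injective.
It has $|D_{k-1}|-|D_{k-2}|=k$ holes, and it is \emph{labeled} if they
are numbered bijectively by $[k]$. We let $l_k$ be the number of
unlabeled tilings.
\end{definition}

\subsection{The tiling of a triangulation}
Let $S$ be a triangulation of $P$. For a face $\sigma$ put
$\sigma_i=\{a:(a,i)\in\sigma\}$, and call $\sigma$ \emph{transversal} if
no $\sigma_i$ is empty. Every face not contained in $\partial P$ is
transversal. Identify the fiber of $P$ over the barycenter of
$\Delta^{k-1}$ with $T_k$, by scaling. A convex combination of vertices
lies in this fiber when it gives weight $1/k$ to each $[3]\times\{i\}$.
So only transversal faces meet the fiber, and such a face $\sigma$ meets
it in
\[
C(\sigma)=\sum_{i=1}^k\conv\{e_a:a\in\sigma_i\}.
\]
This section has dimension $|\sigma|-k$ and passes through the relative
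interior of $\sigma$. Therefore the cells $C(\sigma)$ form a polyhedral
subdivision of $T_k$, whose face poset is the poset of transversal faces
of $S$.

A maximal simplex has $k+2$ vertices. Hence its sets $\sigma_i$ are
singletons, except for one equal to $[3]$ or for two of size two. In the
second case these two sets differ, because a square is affinely
dependent. Thus the two-dimensional cells are holes and lozenges, and we
have a tiling. It carries the following data.
\begin{itemize}
\item At a vertex all the $\sigma_i$ are singletons. They spell a
\emph{word} in $[3]^k$.
\item Along an edge with direction $e_b-e_a$ exactly one letter of the
word changes, from $a$ to $b$. Its position is the \emph{label} of the
edge.
\item The sides of a hole have a common label, which we give to the
hole. In a lozenge, opposite sides have equal labels and adjacent sides
different ones.
\item View a word $w$ as the set $\{(w_i,i):i\in[k]\}$. Then each
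transversal $\sigma$ is the union of the words at the vertices of
$C(\sigma)$.
\end{itemize}

\begin{lemma}\label{lemma:injective}
This construction produces a labeled tiling $\T(S)$, and $\T(S)$
determines $S$.
\end{lemma}

\begin{proof}
The triangle $[3]\times\{i\}$ is a face of $P$, so it lies in a maximal
simplex of $S$. Thus each $i\in[k]$ labels a hole, and it labels only
one because there are $k$ holes.

Every horizontal edge is the bottom side of a tile. If that tile is a
lozenge, pass to its top side, which has the same label, and repeat. We
end at a hole. The same works in the other two directions, so the labels
of the holes determine those of all edges. The word at $ke_1$ is
$11\cdots1$. Walking from there along edges we find all the words, and
hence all maximal simplices.
\end{proof}

\section{Flips in $\Delta^2\times\Delta^{k-1}$ and lozenge tilings}
\label{sec:flips}

\subsection{Moves versus flips}
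A hole and an adjacent lozenge form a trapezoid, whose long side has
length two. The trapezoid has exactly one other dissection into a hole
and a lozenge.

\begin{definition}
The trapezoid is \emph{free} if its long side is joined to the parallel
side of $T_k$ by a \emph{strip}: a parallelogram made of $2\times m$
tiles, all translates of one lozenge. We allow $m=0$, meaning that the
long side lies in $\partial T_k$. A \emph{move} on a labeled tiling
retiles a free trapezoid, the hole keeping its label.
\end{definition}

See Figure~\ref{fig:move}. The strip is not affected, so the inverse of
a move is a move.

\begin{figure}[htb]
\begin{tikzpicture}[x={(1.2cm,0cm)},y={(0.6cm,1.04cm)},
  wd/.style={fill=white,inner sep=1pt,font=\scriptsize}]
\filldraw[fill=black!20] (1,2)--(2,2)--(1,3)--cycle;
\filldraw[fill=black!20] (4,2)--(5,2)--(4,3)--cycle;
\node at (1.33,2.33) {$i$};
\node at (4.33,2.33) {$i$};
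\foreach \s/\w in {0/12,4/21}{
  \draw (\s,0)--(\s+2,0)--(\s+2,2)--(\s+1,3)--(\s,3)--cycle;
  \draw (\s,1)--(\s+2,1) (\s,2)--(\s+2,2) (\s+1,0)--(\s+1,2);
  \draw[very thick] (\s-0.5,0)--(\s+2.5,0);
  \foreach \h in {0,1,2}{
    \node[wd] at (\s,\h) {11};
    \node[wd] at (\s+1,\h) {\w};
    \node[wd] at (\s+2,\h) {22};
  }
  \node[wd] at (\s,3) {31};
  \node[wd] at (\s+1,3) {32};
}
\draw[<->] (2.6,1.5)--(3.4,1.5);
\end{tikzpicture}
\caption{A move with $m=2$. The thick line is part of $\partial T_k$.
Each vertex shows the letters $w_iw_j$ of its word}
\label{fig:move}
\end{figure}

\begin{lemma}\label{lemma:lift}
Every labeled tiling obtained from $\T(S)$ by a move equals $\T(S')$ for
a triangulation $S'$ that differs from $S$ by a flip.
\end{lemma}

\begin{proof}
Permuting $e_1,e_2,e_3$, we may assume that the long side is horizontal
and that the hole is on the right. Let $R$ be the union of the trapezoid
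and its strip. Let $i$ be the label of the hole, and $j\ne i$ the label
of the horizontal sides of the lozenge in the trapezoid. Each of the
$m+1$ horizontal segments of length two in $R$ has label $j$ on its left
half and $i$ on its right half. So the letters $w_iw_j$ at its three
vertices are $11$, $12$, $22$. At the two top corners of $R$ they are
$31$ and $32$. Consider the circuit $Z=\{1,2\}\times\{i,j\}$, with
\[
Z^+=\{(1,i),(2,j)\},\qquad Z^-=\{(2,i),(1,j)\}.
\]

We claim that the maximal simplices containing $Z^+$ are exactly those
of the tiles in $R$. Every tile in $R$ has a vertex reading $12$, so its
simplex contains $Z^+$. Conversely, any two maximal simplices containing
$Z^+$ are joined by a chain of such simplices in which consecutive ones
share a facet: follow a generic segment in $P$ close to the midpoint of
$Z^+$. A shared facet is transversal, so it is the union of two words
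differing in one letter. One of these words must contain $Z^+$. Thus
consecutive tiles of the chain share a vertex reading $12$. But the only
such vertices in $R$ are the midpoints of the $m+1$ segments, and every
tile at one of them lies in $R$. So a chain that starts in $R$ stays in
$R$, which proves the claim.

The tiles of $R$ come in $m+1$ pairs, one to the left of the other. The
common side of a pair corresponds to a face $\rho\cup Z^+$ with
$\rho\cap Z=\emptyset$. The left simplex adds $(1,j)$ to it, and the
right one adds $(2,i)$. By the claim, $Z^+\cup\{(1,j)\}$ and
$Z^+\cup\{(2,i)\}$ have the same link, whose maximal faces are these
sets $\rho$. Hence there is a flip on $Z$. It changes only
$(\sigma_i,\sigma_j)$, as follows:
\[
\begin{array}{lccc}
\text{in the strip:} & (1,12),\ (12,2) & \longrightarrow
  & (12,1),\ (2,12);\\[2pt]
\text{in the trapezoid:} & (13,12),\ (123,2) & \longrightarrow
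  & (123,1),\ (23,12).
\end{array}
\]
In the strip two summands of $C(\sigma)$ are exchanged, so the tiles
stay the same. In the trapezoid we get a hole labeled $i$ on the left
and a lozenge on the right.
\end{proof}

\subsection{Connectivity and the bijection}
The procedure in the next proof is that of~\cite[Theorem~4.4]{Santos},
written in coordinates.

\begin{lemma}\label{lemma:connect}
Any two labeled tilings of $T_k$ are joined by at most $5\binom k2$
moves.
\end{lemma}

\begin{proof}
Call the tiling $\mu\equiv3$ \emph{standard}. Its holes are the upward
triangles of the bottom row. If $\mu$ is not standard, choose $q$ with
$\mu(q)\ne3$ and $q_3$ maximal. By the symmetry $e_1\leftrightarrow e_2$
we may assume $\mu(q)=1$. Take $q$ leftmost in its row with this
property. All higher downward triangles have $\mu=3$, so $q+e_3$ is a
hole. It forms a trapezoid with the lozenge of $q$, whose long side runs
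from $q+2e_1$ to $q+2e_3$.

This trapezoid is free. Indeed, slide the long side $q_2$ steps in the
direction $d=e_3-e_2$, until it reaches $\partial T_k$. The parallelogram
swept out is a strip provided that $\mu=3$ on its downward triangles,
which are
\[
q+e_1-e_2+td\quad\text{and}\quad q+e_3-e_2+td,\qquad 0\le t<q_2 .
\]
All of them are higher than $q$, except for $q'=q+e_1-e_2$, the next one
to the left of $q$. We have $\mu(q')\ne1$ by the choice of $q$, and
$\mu(q')\ne2$ because $q'+e_2=q+e_1$ is taken. So changing $\mu(q)$ to
$3$ is a move. At most $|D_{k-2}|=\binom k2$ such moves lead to the
standard tiling.

Now start from the standard tiling, take $q$ in the bottom row, and
change $\mu(q)$ in the order $3\to1\to2\to3$. The first and last changes
are moves by the previous paragraph, and the middle one is a move with
$m=0$. Together they exchange the labels of the consecutive holes
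$q+e_1$ and $q+e_2$. So any two labelings of the standard tiling are at
most $3\binom k2$ moves apart. The total is $(1+3+1)\binom k2$.
\end{proof}

\begin{theorem}\label{thm:flips}
The map $\T$ is a bijection from triangulations of $P$ to labeled
tilings of $T_k$, so that $t_k=k!\,l_k$. The flip graph of $P$ is
connected, with diameter between $3\binom k2$ and $5\binom k2$.
\end{theorem}

\begin{proof}
The map is injective by Lemma~\ref{lemma:injective}. Its image is
nonempty and, by Lemma~\ref{lemma:lift}, closed under moves. By
Lemma~\ref{lemma:connect} it contains every labeled tiling. The same
lemmas now join any two triangulations by at most $5\binom k2$ flips.

The regular triangulations given by generic heights $h$ and $-h$ use
opposite diagonals in each of the $3\binom k2$ square faces of $P$. A
flip removes at most one edge, so their distance is at least
$3\binom k2$.
\end{proof}

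\section{The number of triangulations of $\Delta^2\times\Delta^{k-1}$}
\label{sec:count}

\subsection{Counting row by row}
Number the rows of $T_k$ from the top, and the triangles of each kind in
a row from the left. Row $r$ has $r$ upward triangles. The downward
triangle $s$ of row $r+1$ is adjacent to the upward triangle $s$ of row
$r$, and to the upward triangles $s$ and $s+1$ of its own row.

Let $B_r$ be the $(r+1)\times r$ matrix with ones in the positions
$(s,s)$ and $(s+1,s)$ and zeros elsewhere. For $Y\subseteq[r+1]$ and
$X\subseteq[r]$, let $M_r(Y,X)$ be the number of bijections $X\to Y$
that send each $s$ to $s$ or $s+1$. Such a bijection is increasing, so
there is at most one, and
\begin{equation}\label{eq:minor}
M_r(Y,X)=\det B_r[Y,X]\qquad\text{whenever }|Y|=|X|.
\end{equation}

Given a tiling, let $H_r\subseteq[r]$ be the set of holes in row $r$.
Let $Y_r$ be the set of upward triangles of row $r$ matched within that
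row, and put $X_r=Y_r\sqcup H_r$. The upward triangles outside $X_r$ are
matched to the triangles below them. The downward triangles left over in
row $r+1$ are therefore those numbered by $X_r$, and they are matched to
$Y_{r+1}$. Consequently tilings correspond bijectively to sequences
$Y_r\subseteq X_r\subseteq[r]$, $1\le r\le k$, such that
\begin{equation}\label{eq:rows}
Y_1=\emptyset,\qquad X_k=[k],\qquad
M_r(Y_{r+1},X_r)=1\quad\text{for }r<k .
\end{equation}

\begin{proposition}\label{prop:recursion}
Define polynomials $V_r(x_1,\dots,x_r)$ by $V_1=1+x_1$ and
\begin{equation}\label{eq:recursion}
V_{r+1}=\Big[\,V_r(x_1+x_2,\dots,x_r+x_{r+1})
\prod_{s=1}^{r+1}(1+x_s)\Big],
\end{equation}
where the brackets discard all monomials that are not squarefree. Then
$l_k$ is the coefficient of $x_1\cdots x_k$ in $V_k$.
\end{proposition}

\begin{proof}
Let $v_r(X)$ be the coefficient of $\prod_{s\in X}x_s$ in $V_r$. Then
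$v_1\equiv1$ and
\[
v_{r+1}(X')=\sum_{Y\subseteq X'}\ \sum_{X\subseteq[r]}M_r(Y,X)\,v_r(X).
\]
So $v_k([k])$ counts the sequences~\eqref{eq:rows}.
\end{proof}

This is the recursion of~\cite[Section~4.3]{Santos}, where $v_r(X)$ is
called $g_r([r]\setminus X)$. It gives $V_2=1+2x_1+2x_2+3x_1x_2$ and
\[
V_3=1+3x_1+5x_2+3x_3+10x_1x_2+8x_1x_3+10x_2x_3+18x_1x_2x_3 ,
\]
and two more steps give $l_4=187$ and $l_5=3135$. For a reader who wishes
to recompute Table~\ref{table:numbers}, here is~\eqref{eq:recursion} in
Python, with subsets stored as binary integers. It updates fewer than two
million coefficients in all.

{\small
\begin{verbatim}
v = [1]
for r in range(1, 17):
    v += [0] * len(v)
    for s in reversed(range(r - 1)):      # substitute
        for X in range(2**r):
            if (X >> s) % 4 == 1: v[X + 2**s] += v[X]
    for s in range(r):                    # multiply
        for X in range(2**r):
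            if (X >> s) % 2 == 0: v[X + 2**s] += v[X]
    print(r, v[-1])
\end{verbatim}
}

\subsection{The asymptotic count}
We need two classical expressions for $\beta$. Write
$\log^+x=\log\max(1,x)$, and let $\varphi(t)=\log^+(2\cos(\pi t/2))$.
This function is nonnegative and nonincreasing on $[0,1]$. Since
$2\cos t=(2\sin2t)/(2\sin t)$ and $L(2\pi/3)=-L(\pi/3)$,
\begin{equation}\label{eq:beta}
\int_0^1\varphi(t)\,dt=\frac2\pi\int_0^{\pi/3}\log(2\cos t)\,dt
=\frac2\pi\Big(L\big(\tfrac\pi3\big)-\tfrac12L\big(\tfrac{2\pi}3\big)\Big)
=\beta .
\end{equation}
Let $dz$ be the uniform probability measure on the torus
$|z_1|=|z_2|=|z_3|=1$. By Jensen's formula the mean of $\log|c+z_3|$ over
$|z_3|=1$ is $\log^+|c|$. As $|1+e^{\pi\mathrm it}|=2\cos(\pi t/2)$ for
$|t|\le1$, we obtain
\begin{equation}\label{eq:mahler}
\int\log|z_1+z_2+z_3|\,dz=\int\log^+|z_1+z_2|\,dz=\beta .
\end{equation}

\begin{theorem}\label{thm:bounds}
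For every $k\ge1$ we have
$k!\,e^{\beta\binom k2}\le t_k\le k^{2k}e^{\beta\binom{k+1}2}$.
\end{theorem}

\begin{proof}
The case $k=1$ is trivial, so let $k\ge2$.

\emph{Lower bound.} Let $K$ be the $D_{k-2}\times D_{k-1}$ matrix with
ones in the positions $(q,q+e_a)$ and zeros elsewhere. Let $K_H$ be the
square matrix left after deleting a set $H$ of $k$ columns. Its permanent
counts the tilings with set of holes $H$. By the Cauchy--Binet formula,
\[
l_k^2=\Big(\sum_H\per K_H\Big)^2\ge\sum_H(\det K_H)^2=\det(KK^{\top}).
\]
Let $u$ run over a real orthonormal basis of eigenvectors of $KK^\top$,
with eigenvalues $\lambda_u$, and put $f_u(z)=\sum_qu_qz^q$. The
coefficient vector of $(z_1+z_2+z_3)f_u$ is $K^\top u$. Monomials are
orthonormal on the torus, so
\[
\int|f_u|^2\,dz=1,\qquad
\lambda_u=\|K^\top u\|^2=\int|z_1+z_2+z_3|^2\,|f_u|^2\,dz .
\]
The concavity of the logarithm, applied to the probability measure
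$|f_u|^2dz$, gives
\[
\log\lambda_u\ge2\int|f_u|^2\log|z_1+z_2+z_3|\,dz .
\]
Now sum over $u$. Since the basis is orthonormal,
$\sum_u|f_u(z)|^2=\sum_q|z^q|^2=\binom k2$ at every point of the torus.
By~\eqref{eq:mahler} we get $\log\det(KK^\top)\ge2\beta\binom k2$, and
hence $l_k\ge e^{\beta\binom k2}$.

\emph{Upper bound.} By~\eqref{eq:minor}, $M_r$ is the matrix of the map
induced by $B_r$ on exterior algebras, in the standard orthonormal bases.
Its singular values are therefore the products of subsets of the singular
values of $B_r$. Its Euclidean operator norm is the largest such product.
The $r\times r$ matrix $B_r^\top B_r$ is tridiagonal with entries
$1,2,1$. For $j\in[r]$ it has the eigenvector
$\big(\sin\frac{\pi js}{r+1}\big)_{s\in[r]}$, with eigenvalue
$4\cos^2\frac{\pi j}{2(r+1)}$. By~\eqref{eq:beta} and the monotonicity of
$\varphi$,
\[
\log\|M_r\|=\sum_{j=1}^r\varphi\Big(\frac j{r+1}\Big)\le(r+1)\beta .
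\]

Fix the sets of holes $H_1,\dots,H_k$. For $X,Y\subseteq[r]$ let
$J_r(X,Y)$ be $1$ if $X$ is the disjoint union of $Y$ and $H_r$, and $0$
otherwise. Each row and each column of $J_r$ contains at most one $1$, so
$\|J_r\|\le1$. By~\eqref{eq:rows}, the number of tilings with these holes
is the $([k],\emptyset)$ entry of
\[
J_kM_{k-1}J_{k-1}\cdots J_2M_1J_1 .
\]
It is therefore at most
$\prod_{r=1}^{k-1}\|M_r\|\le e^{\beta\binom{k+1}2}$. Finally, $k$ labeled
holes can be placed in at most $|D_{k-1}|^k\le k^{2k}$ ways.
\end{proof}

\subsection*{Bibliographic remark}
The tools in the last proof are classical. Determinants were brought into
dimer counting by Kasteleyn and by Temperley and Fisher
(see~\cite{Kenyon}), although we need no rule of signs. Treating a
transfer matrix as a map of exterior algebras is the free-fermion method,
used for dimers by Lieb~\cite{Lieb}. The bound on $\det(KK^\top)$ is the
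easy half of Szeg\H{o}'s limit theorem in several variables;
see~\cite[Theorem~1.4]{LT} for a general form. The
integral~\eqref{eq:mahler} is the Mahler measure evaluated by
Smyth~\cite{Smyth}. We have not seen these tools applied to the numbers
$t_k$ before. Statements of~\cite{Santos} are numbered as in its arXiv
version dated March 5, 2004.

\end{document}
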